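\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rk}{\mathrm{rk}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\hd}{\mathfrak{hd}}
\newcommand{\Mult}{\mathrm{Mult}_{\rho}}
\newcommand{\Irr}{\mathrm{Irr}_{\rho}}

\begin{document}

\title[Minimal sequences via rank functions]{Minimal sequences for simple
quotients of Bernstein-Zelevinsky derivatives via rank functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an irreducible smooth representation $\pi$ of a general linear group over a
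non-Archimedean local field, and a simple quotient $\tau$ of one of its
Bernstein-Zelevinsky derivatives. K.~Y.~Chan proved that the multisegments $\fn$
with $D_{\fn}(\pi)\cong\tau$, if there are any, form a convex set for the
Zelevinsky ordering, and that this set has a unique minimal element. We give a
short proof. We show that the set is cut out by linear conditions on rank
functions, and we write down the rank function of its minimal element.
\end{abstract}

\maketitle

\section{Introduction}

Bernstein-Zelevinsky derivatives \cite{BZ77, Ze80} govern the restriction of
representations of $p$-adic general linear groups, and their simple quotients
enter into branching laws. In \cite{ChI}, Chan constructs such quotients from
sequences of derivatives with respect to essentially square-integrable
representations. He also determines when two sequences give the same quotient, in
terms of an algorithm on multisegments called the removal process.

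The main theorem of the sequel \cite{ChII} is that, among all the sequences giving
one quotient, exactly one is minimal. These minimal sequences are studied further
in \cite{ChIII}. The purpose of this article is to give a simpler proof of that
theorem and of the accompanying convexity theorem. The proof also produces a
formula for the minimal sequence.

\subsection{Notations}

Write $G_n=\mathrm{GL}_n(F)$, where $F$ is a non-Archimedean local field, and
$\nu=|\det|_F$. An irreducible cuspidal representation $\rho$ of some $G_r$ is
fixed throughout.

\begin{itemize}
\item For integers $a\le b$, the \emph{segment} $\{\nu^a\rho,\ldots,\nu^b\rho\}$
is written $[a,b]$ and identified with an interval of integers. Its \emph{length}
is $b-a+1$. We put $[a,a-1]=\emptyset$.
\item $\Mult$ is the set of \emph{multisegments}, that is, finite multisets of
non-empty segments. Sums and differences are those of multisets, with empty
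segments discarded. Segments are always counted with multiplicity. We write
$\fm[a]$ for the part of $\fm$ formed by the segments starting at $a$.
\item If $a<a'\le b+1\le b'$, then $[a,b]$ and $[a',b']$ are \emph{linked}, and
replacing them by $[a,b']$ and $[a',b]$ is an \emph{elementary intersection-union
operation}. The \emph{Zelevinsky ordering} $\fm\le_Z\fn$ means that zero or more
such operations lead from $\fn$ to $\fm$.
\item $\mathrm{St}(\Delta)$ is the essentially square-integrable representation
attached to a segment $\Delta$. The set $\Irr$ consists of the irreducible
quotients of the parabolically induced representations
$\nu^{a_1}\rho\times\cdots\times\nu^{a_k}\rho$ with $a_1,\ldots,a_k\in\mathbb Z$.
\end{itemize}

\subsection{Main results}

Given $\pi\in\Irr$ and a segment $\Delta$, let $D_\Delta(\pi)$ be the irreducible
representation $\tau$, unique if it exists, such that
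$\tau\boxtimes\mathrm{St}(\Delta)$ embeds in the normalized Jacquet module of
$\pi$ along the corresponding standard parabolic subgroup. If there is no such
$\tau$, put $D_\Delta(\pi)=0$. For $\fn\in\Mult$, list its segments as
$\Delta_1,\ldots,\Delta_k$ with non-decreasing starting points and put
$D_{\fn}=D_{\Delta_k}\circ\cdots\circ D_{\Delta_1}$. The choice of the list does
not matter \cite{ChI}. When $\tau$ is a simple quotient of a Bernstein-Zelevinsky
derivative of $\pi$, put
\[ \mathcal S(\pi,\tau)=\{\fn\in\Mult : D_{\fn}(\pi)\cong\tau\}. \]
The two statements below are \cite[Theorems 1.1 and 1.2]{ChII}. They hold for every
such pair $(\pi,\tau)$.

\begin{theorem}[=Theorem \ref{thm convex}]
A multisegment lying between two elements of $\mathcal S(\pi,\tau)$ for $\le_Z$
belongs to $\mathcal S(\pi,\tau)$.
\end{theorem}

\begin{theorem}[=Theorem \ref{thm minimal}]
If $\mathcal S(\pi,\tau)$ is not empty, it has a least element for $\le_Z$. In
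particular, it has exactly one minimal element.
\end{theorem}

\subsection{Methods and sketch of proofs}

As in \cite{ChII}, we start from the theorem of \cite{ChI} which identifies
$\mathcal S(\pi,\tau)$ with a fibre of the removal process (Theorem
\ref{thm dictionary}). That theorem does not involve $\le_Z$. It is the only result
we import, and nothing proved in \cite{ChII} is used.

From there, \cite[Sections 3--6]{ChII} compares runs of the removal process by means
of fine chains and their ordering. It then characterizes minimality by local
minimizability, and compares two minimal elements inductively. We instead describe
the whole fibre at once. Let $\rk_{\fm}(i,j)$ count the segments of $\fm$ which
contain $[i,j]$. Proposition \ref{prop fibre} says that removing $\fn$ from $\fh$
leaves $\fp$ if and only if
\[ \rk_{\fn}\le\rk_{\fh}-\rk_{\fp}, \]
with equality at certain points depending only on $\fp$. Since $\le_Z$ is the
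reverse pointwise ordering of rank functions, convexity is immediate. For
minimality we define an explicit function $\mu$. A telescoping sum shows that $\mu$
bounds every rank function in the fibre, and an exchange of two sequences shows
that $\mu$ is itself a rank function.

Several ingredients are known. The rank description of $\le_Z$ is classical
\cite{AD80, Ze81}, and we include a proof for completeness. The exchange is the
usual uncrossing argument of submodular minimization, as in \cite{To78}. Ranks are
also expressed as minima over monotone arrays in the formula of Knight and
Zelevinsky for the multisegment duality \cite{KZ96}. Remark \ref{rmk quiver}
explains a link with a theorem of Bongartz \cite{Bo96}. We have not found
Proposition \ref{prop fibre} or the formula for the minimal sequence in the
literature. A construction of minimal sequences from the removal process is
announced in \cite[Section 1.2]{ChIII}, but we have not seen it.

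\subsection{Organization of this article}

Section \ref{s removal} recalls the removal process, and Section \ref{s rank}
expresses it through rank functions. The two theorems are proved in Sections
\ref{s closure} and \ref{s unique}. Section \ref{s examples} contains examples.

\section{Highest derivative multisegments and removal process}\label{s removal}

\subsection{Removal process}

A segment $\Delta=[a,b]$ is \emph{admissible} to $\fh\in\Mult$ if some segment of
$\fh[a]$ contains it.

\begin{definition}[\cite{ChI}]\label{def removal}
Suppose that $\Delta=[a,b]$ is admissible to $\fh$. Beginning with $\fh$, perform
the following step for $i=a,a+1,\ldots,b$ in turn: take a shortest segment
$[i,c_i]$ of the current multisegment with $c_i\ge b$, and replace it by
$[i+1,c_i]$. Each step with $i<b$ supplies a candidate for the next one. The outcome
is denoted by $\fr(\Delta,\fh)$. If $\Delta$ is not admissible to $\fh$, or if $\fh$
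is the formal symbol $\infty$, put $\fr(\Delta,\fh)=\infty$.
\end{definition}

This is the point-by-point form of the process \cite[Lemma 8.7]{ChI}; see also the
footnote in \cite[Section 3.2]{ChIII}. Merging consecutive steps with the same
$c_i$ into a single truncation gives the formulation by a nested removal sequence.

For $\fn=\{\Delta_1,\ldots,\Delta_k\}$, listed with non-decreasing starting points,
put $\fr(\fn,\fh)=\fr(\Delta_k,\ldots\fr(\Delta_1,\fh)\ldots)$. This too is
independent of the list \cite{ChI}. For $\fh,\fp\in\Mult$, put
\[ \mathcal S'(\fh,\fp)=\{\fn\in\Mult:\fr(\fn,\fh)=\fp\}. \]

\subsection{Relation to derivatives}

Chan attaches to each $\pi\in\Irr$ its \emph{highest derivative multisegment}
$\hd(\pi)\in\Mult$. The proofs need only the following property of it.

\begin{theorem}[{\cite[Theorem 1.5]{ChI}}]\label{thm dictionary}
Let $\pi\in\Irr$, $\fh=\hd(\pi)$ and $\fn,\fn'\in\Mult$. Then $D_{\fn}(\pi)\ne0$ if
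and only if $\fr(\fn,\fh)\ne\infty$. When $D_{\fn}(\pi)$ and $D_{\fn'}(\pi)$ are
both non-zero, they are isomorphic if and only if $\fr(\fn,\fh)=\fr(\fn',\fh)$.
\end{theorem}

Thus, whenever $\mathcal S(\pi,\tau)$ contains an element $\fn_0$,
\begin{equation}\label{eq dictionary}
\mathcal S(\pi,\tau)=\mathcal S'(\fh,\fp),\qquad\text{where }\fh=\hd(\pi),\quad
\fp=\fr(\fn_0,\fh).
\end{equation}

\section{Rank functions}\label{s rank}

\subsection{Ranks and the Zelevinsky ordering}

The \emph{rank function} of $\fm\in\Mult$ is
\[ \rk_{\fm}(i,j)=\bigl|\{[x,e]\in\fm : x\le i,\ e\ge j\}\bigr|\qquad(i\le j). \]
All our functions of two variables are defined on the pairs of integers $i\le j$,
and the pairs $(i,i)$ form the \emph{diagonal}. A rank function has finite support.
For $a\le i\le j\le c$, inclusion-exclusion gives
\begin{multline}\label{eq box}
\bigl|\{[x,e]\in\fm : a<x\le i,\ j\le e\le c\}\bigr|\\
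=\rk_{\fm}(i,j)-\rk_{\fm}(a,j)-\rk_{\fm}(i,c+1)+\rk_{\fm}(a,c+1).
\end{multline}
For $a=i-1$ and $c=j$ this is the multiplicity of $[i,j]$, so $\rk_{\fm}$ determines
$\fm$.

\begin{lemma}[\cite{AD80, Ze81}]\label{lem order}
We have $\fm\le_Z\fn$ if and only if $\rk_{\fm}\ge\rk_{\fn}$, with equality on the
diagonal.
\end{lemma}

\begin{proof}
The operation on $[a,b]$ and $[a',b']$, where $a<a'\le b+1\le b'$, raises the rank
function by one on the rectangle $a\le i<a'$, $b<j\le b'$, and changes nothing else.
This rectangle misses the diagonal, which proves necessity.

Conversely, suppose that $t=\rk_{\fm}-\rk_{\fn}$ is non-negative, zero on the
diagonal, and not identically zero. By induction on the sum of the values of $t$, it
suffices to find a linked pair in $\fn$ such that $t>0$ on its rectangle.

Let $a$ be least with $t(a,\cdot)\ne0$. Choose $a\le b<c$ such that
$t(a,b)=t(a,c+1)=0$ and $t(a,j)>0$ for $b<j\le c$. By \eqref{eq box}, the
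multiplicity of $[a,b]$ in $\fn$ exceeds that in $\fm$ by $t(a,b+1)>0$. So
$[a,b]\in\fn$. If $a\le i\le b+1$ and $\fn$ has no segment $[a',b']$ with
$a<a'\le i$ and $b<b'\le c$, then \eqref{eq box} gives
\[ t(i,j)\ge t(a,j)+t(i,c+1)>0\qquad(b<j\le c). \]
As $t(b+1,b+1)=0$, there must be a segment $[a',b']\in\fn$ with $a<a'\le b+1$ and
$b<b'\le c$. Take one with $a'$ least. It is linked to $[a,b]$, and the displayed
inequality shows that $t>0$ on the rectangle of this pair.
\end{proof}

\subsection{Ranks and the removal process}

We write $\mathbf 1_E$ for the indicator function of a set $E$.

\begin{lemma}\label{lem one segment}
Let $\Delta=[a,b]$ be admissible to $\fh$, and assume that no segment of $\fh$
starts before $a$. Let $E$ be the set of pairs $(i,j)$ with $a\le i\le b<j$ such
that every segment of $\fh$ containing $[i,b]$ also contains $j$. Then
\[ \rk_{\fh}-\rk_{\fr(\Delta,\fh)}=\rk_{\{\Delta\}}+\mathbf 1_E . \]
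\end{lemma}

\begin{proof}
In Definition \ref{def removal}, the segments starting at $i$ when step $i$ is
reached are those of $\fh[i]$, together with $[i,c_{i-1}]$ if $i>a$. By induction on
$i$, it follows that $c_i$ is the least right end of a segment of $\fh$ containing
$[i,b]$. Step $i$ lowers the rank function by one exactly at the pairs $(i,j)$ with
$i\le j\le c_i$. The pairs with $j\le b$ account for $\rk_{\{\Delta\}}$, and the
others form $E$.
\end{proof}

\begin{definition}
Let $\fp\in\Mult$. A function $s$ is \emph{$\fp$-tight} if $s\ge0$, $s$ vanishes on
the diagonal, and $s(i,e+1)=0$ for every $[i,e]\in\fp$.
\end{definition}

Directly from the definition,
\begin{equation}\label{eq squeeze}
\text{if $s$ is $\fp$-tight and $0\le s'\le s$, then $s'$ is $\fp$-tight.}
\end{equation}

\begin{proposition}\label{prop fibre}
Let $\fh,\fp,\fn\in\Mult$ and $s=\rk_{\fh}-\rk_{\fp}-\rk_{\fn}$. Then
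$\fr(\fn,\fh)=\fp$ if and only if $s$ is $\fp$-tight.
\end{proposition}

\begin{proof}
We use induction on the total length of the segments in $\fh+\fp+\fn$. If there are
no segments, both conditions hold. Otherwise, let $a$ be their least starting point.

\smallskip\noindent
\textbf{Case 1:} $\fn[a]=\emptyset$. Each of the two conditions forces
$\fp[a]=\fh[a]$. For the first, this is because removing $\fn$ neither uses nor
creates a segment starting at $a$. For the second, note that $s(a,j+1)-s(a,j)$ is
the multiplicity of $[a,j]$ in $\fp$ minus that in $\fh$. So $s(a,j+1)\le s(a,j)$ if
$[a,j]\notin\fp$, while $s(a,j+1)=0$ if $[a,j]\in\fp$. Since $s(a,a)=0$ and $s\ge0$,
we get $s(a,\cdot)=0$, and hence $\fp[a]=\fh[a]$.

We may therefore assume that $\fp[a]=\fh[a]$, so that $s(a,\cdot)=0$. Deleting these
segments from both $\fp$ and $\fh$ leaves $s$ unchanged and affects neither
condition. The induction hypothesis now applies.

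\smallskip\noindent
\textbf{Case 2:} $\fn$ contains a segment $\Delta=[a,b]$. We list $\Delta$ first.
Each condition forces $\Delta$ to be admissible to $\fh$; for the second, use
$\rk_{\fh}(a,b)\ge\rk_{\fn}(a,b)\ge1$. So assume that it is admissible, and put
\[ \fh'=\fr(\Delta,\fh),\qquad \fn'=\fn-\Delta,\qquad
s'=\rk_{\fh'}-\rk_{\fp}-\rk_{\fn'}. \]
Since $\fr(\fn,\fh)=\fr(\fn',\fh')$, the induction hypothesis says that
$\fr(\fn,\fh)=\fp$ if and only if $s'$ is $\fp$-tight. By Lemma
\ref{lem one segment},
\[ s=s'+\mathbf 1_E. \]

Suppose that $\fr(\fn,\fh)=\fp$, so that $s'$ is $\fp$-tight. As $E$ misses the
diagonal, we need only check that $(i,e+1)\notin E$ for $[i,e]\in\fp$. The removal
process only deletes starting points, so $\fh$ has a segment $[x,e]$ with $x\le i$.
If $(i,e+1)\in E$, then $i\le b\le e$. The segment $[x,e]$ then contains $[i,b]$ but
not $e+1$, contrary to the definition of $E$.

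Suppose that $s$ is $\fp$-tight. For $(i,j)\in E$ we have
\[ \rk_{\fh}(i,j)=\rk_{\fh}(i,b),\qquad \rk_{\fp}(i,j)\le\rk_{\fp}(i,b),\qquad
\rk_{\fn}(i,j)<\rk_{\fn}(i,b). \]
The last inequality is strict because $\Delta$ contains $[i,b]$ but not $j$. Hence
$s(i,j)>s(i,b)\ge0$. It follows that $0\le s'\le s$, so $s'$ is $\fp$-tight by
\eqref{eq squeeze}, and $\fr(\fn,\fh)=\fp$.
\end{proof}

\section{Closure under intersection-union process}\label{s closure}

From now on, for given $\fh$ and $\fp$, we write
$s_{\fn}=\rk_{\fh}-\rk_{\fp}-\rk_{\fn}$.

\begin{theorem}\label{thm convex}
If $\fn_1,\fn_2\in\mathcal S(\pi,\tau)$ and $\fn_1\le_Z\fn\le_Z\fn_2$, then
$\fn\in\mathcal S(\pi,\tau)$. The same is true of $\mathcal S'(\fh,\fp)$ for all
$\fh,\fp\in\Mult$.
\end{theorem}

\begin{proof}
By \eqref{eq dictionary}, it suffices to treat $\mathcal S'(\fh,\fp)$. Proposition
\ref{prop fibre} and Lemma \ref{lem order} give
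$0\le s_{\fn_1}\le s_{\fn}\le s_{\fn_2}$, with $s_{\fn_2}$ being $\fp$-tight. By
\eqref{eq squeeze}, $s_{\fn}$ is $\fp$-tight, and so $\fn\in\mathcal S'(\fh,\fp)$.
\end{proof}

\section{Uniqueness of minimality in $\mathcal S(\pi,\tau)$}\label{s unique}

In this section, fix $\fh,\fp\in\Mult$ with $\mathcal S'(\fh,\fp)\neq\emptyset$.

\subsection{Staircases}

\begin{definition}
For $i\le j$, an \emph{$(i,j)$-staircase} is a sequence of integers
$u=(u_e)_{e\ge j}$ such that
\[ j\ge u_j\ge u_{j+1}\ge\cdots,\qquad u_e=i\ \text{ for all large }e. \]
For $\fm\in\Mult$, let $\fm(u)$ be the number of segments $[x,e]\in\fm$ with
$e\ge j$ and $x\le u_e$. Define
\begin{equation}\label{eq mu}
\mu(i,j)=\min\{\fh(u)-\fp(u) : u\text{ is an $(i,j)$-staircase}\}.
\end{equation}
\end{definition}

Sorting the segments by their right ends gives
\begin{equation}\label{eq count}
\fm(u)=\sum_{e\ge j}\bigl(\rk_{\fm}(u_e,e)-\rk_{\fm}(u_e,e+1)\bigr).
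\end{equation}
Also $\fm(u)\ge\rk_{\fm}(i,j)$, with equality for the constant staircase $u_e=i$.

\begin{lemma}\label{lem bound}
Every $\fn\in\mathcal S'(\fh,\fp)$ satisfies
$\rk_{\fn}\le\mu\le\rk_{\fh}-\rk_{\fp}$.
\end{lemma}

\begin{proof}
The constant staircase gives the second inequality. For the first, fix $i\le j$.
Among the staircases attaining $\mu(i,j)$, choose $u$ with $\sum_e(u_e-i)$ least. If
$u_e>u_{e+1}$, then $[u_e,e]\in\fp$. Indeed, otherwise lowering $u_e$ by one would
give a staircase with the same $\fp(u)$ and no larger $\fh(u)$.

The function $s=s_{\fn}$ is $\fp$-tight by Proposition \ref{prop fibre}. Hence
\[ s(u_e,e+1)\le s(u_{e+1},e+1)\qquad(e\ge j), \]
because either $u_e=u_{e+1}$ or the left side is zero. By \eqref{eq count},
\begin{align*}
\mu(i,j)-\fn(u)&=\sum_{e\ge j}\bigl(s(u_e,e)-s(u_e,e+1)\bigr)\\
&\ge\sum_{e\ge j}\bigl(s(u_e,e)-s(u_{e+1},e+1)\bigr)=s(u_j,j)\ge0.
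\end{align*}
So $\mu(i,j)\ge\fn(u)\ge\rk_{\fn}(i,j)$.
\end{proof}

\begin{lemma}\label{lem realize}
There is a multisegment $\fn_{\min}$ with rank function $\mu$. The multiplicity of
$[i,j]$ in it is
\[ m(i,j)=\mu(i,j)+\mu(i-1,j+1)-\mu(i,j+1)-\mu(i-1,j). \]
\end{lemma}

\begin{proof}
Let $u$ attain $\mu(i,j)$, and let $v$ attain $\mu(i-1,j+1)$. Put
\[ u'_e=\max(u_e,v_e),\quad v'_e=\min(u_e,v_e)\quad(e\ge j+1),\qquad v'_j=u_j. \]
Then $u'$ is an $(i,j+1)$-staircase and $v'$ is an $(i-1,j)$-staircase. At each
index $e$, the entries of $u',v'$ are those of $u,v$ in some order. Therefore
$\fm(u')+\fm(v')=\fm(u)+\fm(v)$ for every $\fm$. Applying this to $\fh$ and $\fp$, we
obtain
\[ \mu(i,j+1)+\mu(i-1,j)\le\mu(i,j)+\mu(i-1,j+1), \]
that is, $m(i,j)\ge0$.

Lemma \ref{lem bound} gives $0\le\mu\le\rk_{\fh}$, so $\mu$ and $m$ have finite
support. Thus $m$ is the multiplicity function of a multisegment. The rank of this
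multisegment at $(i,j)$ is $\sum_{x\le i,\,e\ge j}m(x,e)$, which telescopes to
$\mu(i,j)$.
\end{proof}

\subsection{The least element}

\begin{theorem}\label{thm minimal}
The multisegment $\fn_{\min}$ is the least element of $\mathcal S'(\fh,\fp)$ for
$\le_Z$. Consequently every non-empty $\mathcal S(\pi,\tau)$ has a least element,
which is its only minimal element.
\end{theorem}

\begin{proof}
Let $\fn\in\mathcal S'(\fh,\fp)$. Lemmas \ref{lem bound} and \ref{lem realize} give
$0\le s_{\fn_{\min}}\le s_{\fn}$. By \eqref{eq squeeze} and Proposition
\ref{prop fibre}, $\fn_{\min}\in\mathcal S'(\fh,\fp)$. Moreover
$\rk_{\fn_{\min}}\ge\rk_{\fn}$, with equality on the diagonal since both
$s_{\fn_{\min}}$ and $s_{\fn}$ vanish there. So $\fn_{\min}\le_Z\fn$ by Lemma
\ref{lem order}. The last assertion follows from \eqref{eq dictionary}.
\end{proof}

\begin{remark}\label{rmk quiver}
The following interpretation is not needed above. Let $H,P,N$ be the representations
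of the quiver $\cdots\to i\to i+1\to\cdots$ whose indecomposable summands are given
by $\fh,\fp,\fn$. The space of homomorphisms from the indecomposable $[i,e]$ to $H$
has dimension $\rk_{\fh}(i,i)-\rk_{\fh}(i,e+1)$. So Proposition \ref{prop fibre} says
that $\fr(\fn,\fh)=\fp$ exactly when $H$ degenerates to $P\oplus N$ and
\[ \dim\mathrm{Hom}(P,H)=\dim\mathrm{Hom}(P,P\oplus N). \]
Under these hypotheses, Bongartz's theorem \cite[Theorem 2.4]{Bo96} shows that $P$
embeds in $H$ and that the generic quotient of $H$ by $P$ degenerates to $N$.
Together with \eqref{eq squeeze}, this identifies $\fn_{\min}$ with that generic
quotient. Thus Lemmas \ref{lem bound} and \ref{lem realize} are an elementary and
explicit form of a case of Bongartz's theorem. For indecomposable $P$, the ranks of
the generic quotient are computed in \cite[Proposition 2.5]{BCFF}.
\end{remark}

\section{Examples of minimality}\label{s examples}

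\subsection{The highest derivative}

For $\fp=\emptyset$, Proposition \ref{prop fibre} and Lemma \ref{lem order} give
$\mathcal S'(\fh,\emptyset)=\{\fn:\fh\le_Z\fn\}$. By \cite[Theorem 1.3]{ChI},
$D_{\hd(\pi)}(\pi)$ is the highest Bernstein-Zelevinsky derivative $\pi^-$ of $\pi$.
Hence
\[ \mathcal S(\pi,\pi^-)=\{\fn\in\Mult:\hd(\pi)\le_Z\fn\}, \]
which recovers \cite[Theorem 7.1]{ChII}.

\subsection{A computation with staircases}

As in \cite[Example 5.1]{ChII}, take $\fh=\{[0,5],[3,8]\}$ and
$\fn=\{[0,3],[3,4]\}$, so that $\fp=\fr(\fn,\fh)=\{[4,8],[5,5]\}$. For an
$(i,j)$-staircase $u$, the value $\fh(u)-\fp(u)$ is a sum of two terms. The first is
$1$ if $j\le5$ and $0\le u_5\le4$, and the second is $1$ if $j\le8$ and $u_8=3$.
Otherwise these terms are zero.

Minimizing, we find $\mu(3,3)=2$ and $\mu(i,j)=1$ for the other pairs with
$0\le i\le j\le4$, while $\mu=0$ elsewhere. So $\fn_{\min}=\{[0,4],[3,3]\}$.

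\end{document}
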